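# The round complexity of locally private hypothesis selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample complexity of selecting among $k$ distributions under local differential privacy, for every number of rounds $r\ge2$. It is $\Theta(k\log^{(r)}k/(\alpha^2\varepsilon^2))$, where $\log^{(r)}$ is the $r$-fold iterated logarithm, floored at 1. In particular, $\log^*k\pm O(1)$ rounds are necessary and sufficient for the optimal sample complexity. This answers a question of Pour, Ashtiani and Asoodeh. For two rounds, the dependence on $k$ drops from $\tilde O(k^{9/8})$ to the optimal $k\log\log k$. For one round, we improve $\tilde O(k^{3/2})$ to $k^{1+\delta}$ for every fixed $\delta>0$.

## 1. The problem and the results

We are given distributions $q_1,\dots,q_k$ on a common measurable space. Each of $n$ users holds an independent sample from an unknown distribution $p$. Put $\mathrm{OPT}=\min_i\mathrm{TV}(q_i,p)$. A protocol solves *hypothesis selection with factor $C$* if, for every $p$, it outputs with probability at least $1-\beta$ an index $h$ such that
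$$\mathrm{TV}(q_h,p)\le C\cdot\mathrm{OPT}+\alpha .$$

We use the standard sequentially interactive model [GKK+20, PAA24, KPRW25]. In each of $r$ rounds, the server picks some previously unused users and a randomizer $R$ for each. These choices may depend on earlier rounds and on public randomness. Each randomizer must be $\varepsilon$-private: $R(E\mid x)\le e^\varepsilon R(E\mid x')$ for all events $E$ and inputs $x,x'$. The chosen users answer in parallel. At most $n$ users are used in any execution. Throughout, $k\ge2$ and $\alpha,\beta,\varepsilon\in(0,1]$.

Define
$$\lambda_0=k,\qquad \lambda_{r+1}=\max\{1,\ln\lambda_r\},\qquad \log^*k=\min\{r:\lambda_r=1\}.$$

### Previous results

The table gives sample sizes in units of $1/(\alpha^2\varepsilon^2)$, for constant $\beta$.

| Source | Rounds | Samples | Factor |
|---|---|---|---|
| Gopi et al. [GKK+20] | $O(\log\log k)$ | $O(k\log k\log\log k)$ | 27 |
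| Pour, Ashtiani, Asoodeh [PAA24] | $O(\log\log k)$ | $O(k)$ | 9 |
| Kamath et al. [KPRW25] | $r$ | $\tilde O(rk^{1+1/(3^r-1)})$ | 39 |
| Kamath et al. [KPRW25] | 1 | $\tilde O(k^{3/2})$ | 13 |
| **Theorem 1(a)** | $r\ge2$ | $O(k\lambda_r)$ | 19 |
| **Theorem 1(b)** | $\log^*k+2$ | $O(k)$ | 7 |
| **Theorem 3** | 1 | $O(t^2k^{1+1/t}\log k)$ | $4t-1$ |

The known lower bounds are $\Omega(k)$ for any number of rounds and $\Omega(k\log k)$ for one round [GKK+20], based on [DR19, Ull18].

Pour, Ashtiani and Asoodeh write: "It remains open whether a sample-optimal LDP algorithm can run in $o(\log\log k)$ rounds." Even $\tilde O(k)$ samples were not known to suffice in $o(\log\log k)$ rounds. There is a barrier for methods that use tests only as black-box comparisons: maximum selection with adversarial comparators needs $\Omega(k^{1+1/(2^r-1)}/3^r)$ comparisons in $r$ rounds [GKK+20].

### New results

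**Theorem 1.** Let $r\ge2$. With
$$n=O\!\left(\frac{k\,(\lambda_r+\ln(1/\beta))}{\alpha^2\varepsilon^2}\right)$$
users, where the implied constant is absolute, hypothesis selection can be solved

- (a) with factor 19 in $r$ rounds;
- (b) with factor 7 in $r+2$ rounds.

**Theorem 2.** Let $r\ge1$ and $\alpha\le1/8$. There are $k$ distributions for which every $r$-round protocol, with any factor and with $\beta\le1/3$, needs $n\ge10^{-5}\,k\lambda_r/(\alpha^2\varepsilon^2)$ users.

The bounds match for every $r\ge2$. Since $\lambda_r=O(1)$ forces $r\ge\log^*k-O(1)$, **the round complexity of sample-optimal selection is $\log^*k\pm O(1)$**. Theorem 1(b) also improves the factor of [PAA24] from 9 to 7, and its dependence on $\beta$ from $\log^2(1/\beta)$ to $\log(1/\beta)$.

**Theorem 3.** For every integer $t\ge1$, hypothesis selection with factor $4t-1$ can be solved in one round with $O(t^2k^{1+1/t}\ln(2k/\beta)/(\alpha^2\varepsilon^2))$ users.

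### Ideas and credit

We start from two ideas in Li, Berrett and Yu [LBY23], who do not study round complexity.

The first is that a privatised Scheffé test is automatically robust, with contamination and privacy noise contributing additively. We view $p$ as a total variation perturbation of the best hypothesis. Then the choice of tests becomes a deterministic problem about $q_1,\dots,q_k$.

The second comes from their mean estimator. It collects refinement data for every possible outcome of a coarse localisation step, and decides afterwards which data to use. Likewise, our last round in Theorem 1(a) refines around every remaining candidate before knowing which is right. This saves the round needed to match Theorem 2 exactly.

The main new ingredient is Lemma 6. It shows that, after a few global tests, each hypothesis needs only **one** further test, which can be fixed in advance. Either that test separates the hypothesis from almost all others, or the global tests already control its distance to the other hypotheses of the same kind.

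We also use minimum distance estimation [DL01, KPRW25], the observation that few estimates need high confidence [PAA24], and the iterated-logarithm elimination schedule for bandits [AAAK17]. That last paper also proves a bandit analogue of Theorem 2.

## 2. Preliminaries

For each pair $i,j$, fix a *Scheffé set* $A_{ij}$, so that $|q_i(A_{ij})-q_j(A_{ij})|=\mathrm{TV}(q_i,q_j)$. Let $\mathcal S$ be the family of these sets. For $\mathcal F\subseteq\mathcal S$ and real functions $\mu,\nu$ on $\mathcal F$, put
$$D_{\mathcal F}(\mu,\nu)=\max_{A\in\mathcal F}|\mu(A)-\nu(A)|,\qquad D_\emptyset=0.$$
This is a pseudometric. We abbreviate $D_{\mathcal F}(q_x,q_y)$ to $D_{\mathcal F}(x,y)$, and $\mathrm{TV}(q_x,q_y)$ to $\mathrm{TV}(x,y)$.

**Lemma 4 (randomised response).** For any set $A$, one round with $\lceil 8\ln(2/\delta)/(\eta^2\varepsilon^2)\rceil$ users estimates $p(A)$ to within $\eta$ with probability at least $1-\delta$.

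*Proof.* Each user reports $\mathbf 1\{X\in A\}$, flipped with probability $1/(1+e^\varepsilon)$. An affine rescaling of the report has mean $p(A)$ and lies in an interval of length $(e^\varepsilon+1)/(e^\varepsilon-1)\le4/\varepsilon$. Apply Hoeffding's inequality. ∎

Call an estimate *accurate* if its error is at most $\eta$. Fix an index $o$ with $\mathrm{TV}(q_o,p)=\mathrm{OPT}$, and put
$$\Delta=\mathrm{OPT}+\eta .$$
The protocols know neither $o$ nor $\Delta$. If the estimates $\hat p(A)$, $A\in\mathcal F$, are all accurate, then
$$D_{\mathcal F}(q_o,\hat p)\le\Delta. \tag{1}$$

## 3. Two lemmas about Scheffé sets

The first lemma adapts the greedy spanner of [ADD+93], with the order of the edges reversed.

**Lemma 5.** Let $B\subseteq[k]$ have size $m$, and let $t\ge1$ be an integer. There is $\mathcal T\subseteq\mathcal S$ with $|\mathcal T|\le m^{1+1/t}+m$ such that $\mathrm{TV}(x,y)\le(2t-1)D_{\mathcal T}(x,y)$ for all $x,y\in B$.

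*Proof.* Start with $\mathcal T=\emptyset$. Process the pairs $\{x,y\}\subseteq B$ in non-increasing order of $\mathrm{TV}(x,y)$. If the inequality currently fails for a pair, *accept* the pair and add $A_{xy}$ to $\mathcal T$. At the end, the inequality holds for all pairs.

Suppose the graph of accepted pairs has a cycle of length at most $2t$. Let $\{x,y\}$ be the first accepted edge of the cycle. Every other edge $\{u,v\}$ of the cycle was accepted when $A_{xy}$ was already in $\mathcal T$, so
$$|q_u(A_{xy})-q_v(A_{xy})|<\frac{\mathrm{TV}(u,v)}{2t-1}\le\frac{\mathrm{TV}(x,y)}{2t-1}.$$
Summing over these at most $2t-1$ edges gives $|q_x(A_{xy})-q_y(A_{xy})|<\mathrm{TV}(x,y)$, a contradiction.

If the graph had more than $m(m^{1/t}+1)$ edges, it would have a subgraph of minimum degree greater than $m^{1/t}+1$. With no cycle of length at most $2t$, a ball of radius $t$ in that subgraph would contain more than $m$ vertices. This is impossible. ∎

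**Proof of Theorem 3.** Apply Lemma 5 to $B=[k]$. Estimate every set in $\mathcal T$ by Lemma 4, with $\eta=\alpha/(4t-2)$ and $\delta=\beta/k^2$. Output an $h$ minimising $D_{\mathcal T}(q_h,\hat p)$. With probability at least $1-\beta$, all estimates are accurate, and then (1) gives $D_{\mathcal T}(h,o)\le2\Delta$. Hence
$$\mathrm{TV}(q_h,p)\le(4t-2)\Delta+\mathrm{OPT}=(4t-1)\mathrm{OPT}+\alpha. \qquad∎$$

The second lemma says that a small family separates *large sets* of hypotheses as well as any Scheffé set does, at all distance scales simultaneously.

**Lemma 6.** For every integer $1\le b\le k$, there is $\mathcal G\subseteq\mathcal S$ with $|\mathcal G|\le(k/b)^2$ and the following property. For all $A\in\mathcal S$ and all $I,J\subseteq[k]$ with $|I|,|J|\ge b$,
$$\min_{x\in I,\,y\in J}|q_x(A)-q_y(A)|\ \le\ \max_{x\in I,\,y\in J}D_{\mathcal G}(x,y).\tag{2}$$

*Proof.* Start with $\mathcal G=\emptyset$. Let $g$ range over the finitely many numbers of the form $|q_x(A)-q_y(A)|$. Call $(A,g)$ *active* if at least $b^2$ ordered pairs $(x,y)$ satisfy
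$$D_{\mathcal G}(x,y)<g\le|q_x(A)-q_y(A)|.\tag{3}$$
While some $(A,g)$ is active, choose one with the largest $g$ and add $A$ to $\mathcal G$.

The pseudometric $D_{\mathcal G}$ only increases. So anything active at a later step was also active earlier, and the chosen values of $g$ are non-increasing. After a step with value $g$, the pairs counted in (3) have $D_{\mathcal G}(x,y)\ge g$. They are therefore never counted in a later step. Hence there are at most $k^2/b^2$ steps.

If (2) failed at the end, let $g$ be its left side. Every pair in $I\times J$ would satisfy (3), so $(A,g)$ would still be active. ∎

## 4. Components of the multi-round protocols

From now until Section 7, put
$$\eta=\alpha/18,\qquad b=\lceil k^{3/5}\rceil,$$
and fix $\mathcal G$ from Lemma 6, so that $|\mathcal G|\le k^{4/5}$.

We may assume that $k$ exceeds an absolute constant, since otherwise Theorem 3 with $t=1$ implies Theorem 1. In particular, assume $k/\ln^2k\ge2k^{4/5}$ and $\log^*k\ge2$. We may also assume $r\le\log^*k$, because $\lambda_r=1$ from then on. For $1\le a\le r-1$ we then have $\lambda_a>1$ and $\lambda_{a-1}=e^{\lambda_a}\ge2\lambda_a$. Therefore
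$$\sum_{a=1}^{r-1}1/\lambda_a\le2. \tag{4}$$

### 4.1 Elimination

**Lemma 7.** Suppose each $i\in[k]$ is given a set $A_i$, numbers $\tau_i,\sigma_i\ge0$, and a list $N(i)\subseteq[k]$ with $|N(i)|\le b$. There is an $(r-1)$-round protocol with the following properties.

1. Its first-round queries depend only on the sets $A_i$.
2. It uses $O(k(\lambda_r+\ln(1/\beta))/(\eta^2\varepsilon^2))$ users.
3. It outputs a set $P\subseteq[k]$ of size $O(k/\ln^2k)$.
4. Suppose that $\sigma_o\le\Delta<\tau_o$, and that for every $i$,
$$\Big(\tau_i>\Delta,\quad\sigma_i\le\tau_i,\quad|q_i(A_i)-p(A_i)|\le\tau_i+\eta\Big)\ \Longrightarrow\ o\in N(i).\tag{5}$$
Then $o\in P$ with probability at least $1-\beta/2$.

*Proof.* Let $H$ be the set of indices that lie in more than $k^{4/5}$ of the lists $N(i)$. By counting, $|H|\le kb/k^{4/5}=O(k^{4/5})$.

Set $S_0=[k]$. For $\ell=1,\dots,r-1$, put
$$k_\ell=\lceil k/\lambda_{r-\ell}^2\rceil,\qquad\delta_\ell=\beta/(12\lambda_{r-\ell}^3).$$
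In round $\ell$, use Lemma 4 to obtain a fresh estimate $\tilde p_i$ of $p(A_i)$ for each $i\in S_{\ell-1}$, with failure probability $\delta_\ell$. Say that $i$ *passes* if $\sigma_i\le\tau_i$ and $|q_i(A_i)-\tilde p_i|\le\tau_i$. Let $S_\ell$ consist of the $k_\ell$ passing indices with the largest $\tau_i$, or of all passing indices if there are fewer. Output $P=S_{r-1}\cup H$.

Properties 1 and 3 are immediate.

*Property 2.* Count users in units of $1/(\eta^2\varepsilon^2)$. Round 1 costs $O(k(\ln\lambda_{r-1}+\ln(24/\beta)))$, and $\ln\lambda_{r-1}\le\lambda_r$. For $\ell\ge2$, put $a=r-\ell+1$. Round $\ell$ costs $O(k\lambda_a^{-2}(\lambda_a+\ln(24/\beta)))$. By (4), these later rounds cost $O(k\ln(24/\beta))$ in total.

*Property 4.* We may assume $o\notin H$. Condition on the history before round $\ell$, and suppose $o\in S_{\ell-1}$. Consider the event that $\tilde p_o$ is accurate and at most $k_\ell/2$ estimates in this round are inaccurate. By Markov's inequality, it fails with probability at most
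$$\delta_\ell+2k\delta_\ell/k_\ell\le3\delta_\ell\lambda_{r-\ell}^2=\beta/(4\lambda_{r-\ell}).$$

On this event $o$ passes, because both $\sigma_o$ and $|q_o(A_o)-\tilde p_o|$ are at most $\Delta<\tau_o$.

Now suppose $i$ passes with an accurate estimate and $\tau_i\ge\tau_o$. Then (5) gives $o\in N(i)$. Since $o\notin H$, there are at most $k^{4/5}\le k_\ell/2$ such indices. Adding those with inaccurate estimates, at most $k_\ell$ passing indices have $\tau_i\ge\tau_o$. Hence $o\in S_\ell$, however ties are broken.

By (4), the failure probabilities sum to at most $\beta/2$. ∎

### 4.2 Measurements and the output rule

Besides running Lemma 7, each of our protocols *measures* at most $W=O(k/\ln k)$ sets. Measuring $A$ means obtaining an estimate $\hat p(A)$ from Lemma 4, with fresh users and $\delta=\beta/(2W)$. A set that was already measured keeps its first estimate.

The measurements use $O(k\ln(2/\beta)/(\eta^2\varepsilon^2))$ users in total. Since the users are fresh, all measurements are accurate with probability at least $1-\beta/2$, even though the sets are chosen adaptively.

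Both protocols measure $\mathcal G$ in round 1 and use
$$\sigma_i=D_{\mathcal G}(q_i,\hat p).$$
Let $\mathcal F$ be the family of all measured sets. Both protocols output an index $h$ minimising
$$\mathrm{score}(x)=\begin{cases}D_{\mathcal F}(q_x,\hat p),&x\in P,\\ \max\{D_{\mathcal F}(q_x,\hat p),\,\tau_x\},&x\notin P.\end{cases}$$

For each protocol, we will check that accuracy on $\mathcal G$ implies (5). It also implies $\sigma_o\le\Delta$, by (1). Apply Lemma 7 conditionally on the measurements of $\mathcal G$, which use separate users. With probability at least $1-\beta$, all measurements are then accurate, and either $\tau_o\le\Delta$ or $o\in P$.

On this *good event*, $\mathrm{score}(h)\le\mathrm{score}(o)\le\Delta$. Thus
$$\text{for each }x\in\{o,h\}:\qquad D_{\mathcal F}(q_x,\hat p)\le\Delta,\quad\text{and}\quad\big(\tau_x\le\Delta\ \text{ or }\ x\in P\big).\tag{6}$$
In particular, $D_{\mathcal F}(o,h)\le2\Delta$.

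### 4.3 The shortlist

Each protocol specifies a family $\mathcal F_1$ that is measured before the last round. The *shortlist* $B$ consists of $b$ indices $x$ with the smallest values of $D_{\mathcal F_1}(q_x,\hat p)$. The last round measures the family $\mathcal T_B$ given by Lemma 5 for $B$ with $t=2$. This family has $O(k^{9/10})$ sets.

Put $K=\{x:D_{\mathcal F_1}(q_x,\hat p)\le\Delta\}$. On the good event, $o,h\in K$. If $|K|\le b$, then $K\subseteq B$. Therefore
$$|K|\le b\ \Longrightarrow\ \mathrm{TV}(o,h)\le3D_{\mathcal T_B}(o,h)\le6\Delta.\tag{7}$$

## 5. Proof of Theorem 1(a)

### One test for each hypothesis

For $i\in[k]$ and $A\in\mathcal S$, let $\rho_i(A)$ be the $b$-th smallest of the $k$ numbers $D_{\mathcal G\cup\{A\}}(i,x)$, $x\in[k]$, counted with multiplicity. Choose $A_i$ to maximise $\rho_i(A)$, and put
$$\tau_i=\rho_i(A_i)/4,\qquad D_i=D_{\mathcal G\cup\{A_i\}},\qquad N(i)=\{x:D_i(i,x)<2\tau_i\}.$$
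By the definition of $\rho_i$,
$$|\{x:D_i(i,x)<4\tau_i\}|<b.\tag{8}$$
In particular, $|N(i)|<b$.

We claim that for all $i,j$,
$$\mathrm{TV}(i,j)\le D_{\mathcal G}(i,j)+8\tau_i+8\tau_j.\tag{9}$$
Let $A=A_{ij}$. Since $\rho_i(A)\le4\tau_i$, there is a set $I$ of $b$ indices within distance $4\tau_i$ of $i$ in $D_{\mathcal G\cup\{A\}}$. Choose $J$ in the same way for $j$. For $x\in I$ and $y\in J$, the triangle inequality gives
$$|q_x(A)-q_y(A)|\ge\mathrm{TV}(i,j)-4\tau_i-4\tau_j,\qquad D_{\mathcal G}(x,y)\le D_{\mathcal G}(i,j)+4\tau_i+4\tau_j.$$
Now (2) gives (9).

### Centres and short lists

Start with $U=\emptyset$, and process the indices $i$ in non-increasing order of $\tau_i$.

- If $|N(i)\setminus U|\ge\ln k$, declare $i$ a *centre*, add $N(i)$ to $U$, and set $M(i)=\emptyset$.
- Otherwise, set $M(i)=N(i)\setminus U$.

There are at most $k/\ln k$ centres, and $|M(i)|<\ln k$ for every $i$. The processing order ensures that
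$$x\in N(i)\ \Longrightarrow\ x\in M(i),\ \text{ or }\ x\in N(c)\text{ for a centre }c\text{ with }\tau_c\ge\tau_i.\tag{10}$$
Nothing so far has used any samples.

### The protocol

1. In round 1, measure $\mathcal F_1=\mathcal G\cup\{A_c:c\text{ a centre}\}$.
2. In rounds $1,\dots,r-1$, run Lemma 7 to obtain $P$. Its first round can run alongside step 1, because its queries do not depend on the $\sigma_i$.
3. In round $r$, measure $\mathcal T_B$, the sets $A_y$ for $y\in P$, and the sets $A_{xy}$ for $y\in P$ and $x\in M(y)$.
4. Output $h$ as in Section 4.2.

The number of measured sets is at most
$$k^{4/5}+k/\ln k+O(k^{9/10})+|P|(1+\ln k)=O(k/\ln k).$$
So the number of users is as claimed.

### Correctness

We first check (5), assuming accuracy on $\mathcal G$. If $i$ satisfies the premises of (5), then
$$D_{\mathcal G}(i,o)\le\sigma_i+\sigma_o\le\tau_i+\Delta,\qquad|q_i(A_i)-q_o(A_i)|\le\tau_i+\eta+\mathrm{OPT}=\tau_i+\Delta.$$
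Since $\Delta<\tau_i$, we get $D_i(i,o)<2\tau_i$. That is, $o\in N(i)$.

Now work on the good event.

**Case 1: $\tau_o\le\Delta$ and $\tau_h\le\Delta$.** By (6) and (9), $\mathrm{TV}(o,h)\le18\Delta$.

**Case 2: one of $o,h$, call it $y$, has $\tau_y>\Delta$.** Let $x$ be the other one. By (6), $y\in P$, so $A_y$ was measured. Hence $D_y(y,x)\le2\Delta<2\tau_y$, which means $x\in N(y)$. By (10), there are two possibilities.

- *$x\in M(y)$.* Then $A_{xy}$ was measured, so $\mathrm{TV}(o,h)\le2\Delta$.
- *$x\in N(c)$ for a centre $c$ with $\tau_c\ge\tau_y>\Delta$.* All sets defining $D_c$ lie in $\mathcal F_1$, and $x\in K$. So every $z\in K$ satisfies
$$D_c(c,z)\le D_c(c,x)+D_c(x,z)<2\tau_c+2\Delta<4\tau_c.$$
By (8), $|K|<b$. Then (7) gives $\mathrm{TV}(o,h)\le6\Delta$.

In all cases, $\mathrm{TV}(q_h,p)\le18\Delta+\mathrm{OPT}=19\,\mathrm{OPT}+\alpha$. ∎

**Remark.** If every estimate is accurate, the elimination step never fails. So $r=2$ gives a deterministic two-round algorithm with factor 19 that makes $k+O(k/\ln k)$ statistical queries of tolerance $\alpha/18$. Two-round selection with adversarial comparators needs $\Omega(k^{4/3})$ comparisons [GKK+20].

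## 6. Proof of Theorem 1(b)

Here we choose the sets $A_i$ after measuring $\mathcal G$. This tightens (9).

In round 1, measure $\mathcal G$ and compute all $\sigma_x$. Define
$$d_{i,A}(x)=\max\{\sigma_x,\ \tfrac12|q_i(A)-q_x(A)|\}.$$
Choose $A_i\in\mathcal S$ to maximise the $b$-th smallest value of $d_{i,A}$, and let $\tau_i$ be this maximum. Put $N(i)=\{x:d_{i,A_i}(x)<\tau_i\}$, so that $|N(i)|<b$.

We claim that for all $i,j$,
$$\mathrm{TV}(i,j)\le3\tau_i+3\tau_j.\tag{11}$$
Let $A=A_{ij}$. Choose sets $I,J$ of size $b$ with $d_{i,A}\le\tau_i$ on $I$ and $d_{j,A}\le\tau_j$ on $J$. For $x\in I$ and $y\in J$,
$$|q_x(A)-q_y(A)|\ge\mathrm{TV}(i,j)-2\tau_i-2\tau_j,\qquad D_{\mathcal G}(x,y)\le\sigma_x+\sigma_y\le\tau_i+\tau_j.$$
Now (2) gives (11).

The protocol continues as follows.

1. In rounds $2,\dots,r$, run Lemma 7 to obtain $P$.
2. In round $r+1$, measure $A_y$ for all $y\in P$, and put $\mathcal F_1=\mathcal G\cup\{A_y:y\in P\}$.
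3. In round $r+2$, measure $\mathcal T_B$. Output $h$ as in Section 4.2.

Again $O(k/\ln k)$ sets are measured.

To check (5), assume accuracy on $\mathcal G$. The premises of (5) give $|q_i(A_i)-q_o(A_i)|\le\tau_i+\Delta<2\tau_i$ and $\sigma_o\le\Delta<\tau_i$. So $o\in N(i)$.

Now work on the good event. If $\tau_o,\tau_h\le\Delta$, then (11) gives $\mathrm{TV}(o,h)\le6\Delta$.

Otherwise, some $y\in\{o,h\}$ has $\tau_y>\Delta$. By (6), $y\in P\cap K$, so $A_y\in\mathcal F_1$. Every $z\in K$ therefore has $\sigma_z\le\Delta$ and $|q_y(A_y)-q_z(A_y)|\le2\Delta$. Hence $d_{y,A_y}(z)\le\Delta<\tau_y$. Thus $K\subseteq N(y)$, and (7) gives $\mathrm{TV}(o,h)\le6\Delta$.

In both cases, $\mathrm{TV}(q_h,p)\le6\Delta+\mathrm{OPT}\le7\,\mathrm{OPT}+\alpha$. ∎

## 7. Proof of Theorem 2

We use the standard one-sparse instance and the standard bound on the information in one message [DJW18, Ull18]. We then control the likelihood ratio round by round. The randomizers are arbitrary.

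Let $q_0$ be uniform on $\{\pm1\}^k$. Put $\gamma=4\alpha\le1/2$, and
$$q_i(x)=2^{-k}(1+\gamma x_i),\qquad i\in[k].$$
For distinct $i,j\in[k]$ we have $\mathrm{TV}(q_i,q_j)=\gamma/2>\alpha$. So when $p=q_i$, the protocol must output $i$ with probability at least $2/3$, whatever its factor.

For $0\le i\le k$, let $\mathbb P_i$ be the law of the transcript when $p=q_i$. The transcript includes all of the server's randomness, drawn at the start.

**One message.** Fix an $\varepsilon$-private randomizer $R$, and let $\mu_i$ be its output law under $q_i$. The measure $R(\cdot\mid x)$ has a density $w(z\mid x)\in[e^{-\varepsilon},e^\varepsilon]$ with respect to $\mu_0$, and $\mathbb E_{x\sim q_0}w(z\mid x)=1$. Hence $d\mu_i/d\mu_0=1+g_i$, where
$$g_i(z)=\gamma\,\mathbb E_{x\sim q_0}[x_i\,w(z\mid x)],\qquad|g_i|\le\gamma\le\tfrac12.$$
The functions $x_1,\dots,x_k$ are orthonormal and have mean zero under $q_0$. Bessel's inequality applied to $w(z\mid\cdot)-1$ gives
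$$\sum_{i=1}^kg_i(z)^2\le\gamma^2(e^\varepsilon-1)^2\le64\alpha^2\varepsilon^2.$$
Put $\chi_i=\int g_i^2\,d\mu_0$. Bounding KL divergence by $\chi^2$ divergence gives
$$\mathrm{KL}(\mu_i\|\mu_0)\le\chi_i,\qquad\mathrm{KL}(\mu_0\|\mu_i)\le2\chi_i.$$

Let $J_{i,\ell}$ be the sum of $\chi_i$ over the users of round $\ell$. It is determined by the transcript before that round. With $m=64\alpha^2\varepsilon^2n/k$, every execution satisfies
$$\frac1k\sum_{i=1}^k\sum_{\ell=1}^rJ_{i,\ell}\le m.\tag{12}$$

**A linear bound.** The chain rule and (12) give $\frac1k\sum_i\mathrm{KL}(\mathbb P_0\|\mathbb P_i)\le2m$. By the inequalities of Pinsker and Jensen,
$$\frac23\le\frac1k\sum_i\mathbb P_i(h=i)\le\frac1k+\sqrt m.$$
Since $k\ge2$, this gives $m\ge1/36$.

**Growth of the likelihood ratio.** Let $Z_{i,\ell}$ be the likelihood ratio $d\mathbb P_i/d\mathbb P_0$ of the transcript through round $\ell$, with $Z_{i,0}=1$. Put $\Lambda_{i,\ell}=\ln(Z_{i,\ell}/Z_{i,\ell-1})$.

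Under $\mathbb P_i$, given the earlier rounds, the mean of $\Lambda_{i,\ell}$ is a sum of KL divergences and is at most $J_{i,\ell}$. Its negative part is at most $e^{-\Lambda_{i,\ell}}$, which has conditional mean 1. Therefore
$$\mathbb E_i[(\Lambda_{i,\ell})_+\mid\text{earlier rounds}]\le J_{i,\ell}+1.\tag{13}$$

Define
$$a_0=40(m+1),\qquad a_\ell=e^{a_{\ell-1}},\qquad T_\ell=\frac{a_\ell}{2^\ell a_0}.$$
Then $T_0=1$. Since $a_{\ell-1}\ge40$,
$$\frac{T_\ell}{T_{\ell-1}}=\frac{e^{a_{\ell-1}}}{2a_{\ell-1}}\ge e^{a_{\ell-1}/2}.$$
In particular, $T_\ell\ge1$ for all $\ell$.

Let $E_{i,\ell}$ be the event that $Z_{i,\ell-1}\le T_{\ell-1}$ and $Z_{i,\ell}>T_\ell$. On this event, $\Lambda_{i,\ell}>a_{\ell-1}/2$. By Markov's inequality, (13) and a change of measure,
$$\mathbb P_i(E_{i,\ell})\le\frac2{a_{\ell-1}}\,\mathbb E_i\big[\mathbf 1\{Z_{i,\ell-1}\le T_{\ell-1}\}(J_{i,\ell}+1)\big]\le\frac{2T_{\ell-1}}{a_{\ell-1}}\big(\mathbb E_0J_{i,\ell}+1\big).$$
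Averaging over $i$ and using (12) gives
$$\frac1k\sum_i\mathbb P_i(E_{i,\ell})\le\frac{2(m+1)}{2^{\ell-1}a_0}=\frac{2^{-\ell}}{10}.$$

**Conclusion.** If $Z_{i,r}>T_r$, then $E_{i,\ell}$ occurs for some $\ell\le r$. Consequently,
$$\frac23\le\frac1k\sum_i\mathbb P_i(h=i)\le\frac1{10}+\frac1k\sum_iT_r\,\mathbb P_0(h=i)\le\frac1{10}+\frac{T_r}k.$$
So $k\le2T_r\le a_r$. Applying the non-decreasing map $u\mapsto\max\{1,\ln u\}$ to both sides $r$ times gives
$$\lambda_r\le a_0=40(m+1)\le1480\,m,$$
where the last step uses $m\ge1/36$. Since $1480\cdot64<10^5$, the theorem follows. ∎

## 8. What remains open

The trade-off is settled for every $r\ge2$. For $r=1$ a gap remains: the lower bound is $k\log k$, while Theorem 3 gives $k^{1+\delta}$ with a factor depending on $\delta$. We do not decide whether $\tilde O(k)$ users suffice in one round with an absolute constant factor. We also do not claim that the factors 19 and 7 are optimal. Given the numbers $q_x(A_{ij})$, our protocols run in polynomial time, but we do not match the linear running time of [PAA24].
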